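\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSigL}{\operatorname{P\Sigma L}}

\begin{document}

\title[Two conjectures on eigenvalues of Cartan matrices]
{Counterexamples to two conjectures on eigenvalues of Cartan matrices
of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wada conjectured that the elementary divisors of the Cartan matrix of a
block can be distributed among the irreducible factors of its
characteristic polynomial, in accordance with their degrees and constant
terms. We disprove this by constructing principal $5$-blocks with integer
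eigenvalues which are not elementary divisors.

Kiyota, Murai and Wada conjectured that eigenvalues and elementary divisors
coincide as soon as the largest eigenvalue is the order of a defect group.
We determine when the largest eigenvalue is an integer for the principal
$p$-block of $\SU_3(q)$, where $p\ge 5$ divides $q+1$. It follows that
this conjecture fails for infinitely many simple groups. All our examples
have abelian defect groups.
\end{abstract}

\maketitle

\section*{Introduction}

The Cartan matrix of a block of a finite group is a positive definite
integral matrix. Its determinant therefore has two natural factorizations,
one into elementary divisors and one into eigenvalues. The first has been
understood since Brauer's work in terms of $p$-subgroups. Much less is known
about the second, and several conjectures predict that it is governed by the
first. The purpose of this paper is to decide two of them.

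Let $B$ be a $p$-block of a finite group $G$ over an algebraically closed
field, with defect group $D$ and Cartan matrix $C$. We write $R(B)$ for the
multiset of eigenvalues of $C$ and $E(B)$ for the multiset of its elementary
divisors. The members of $E(B)$ are powers of $p$, the largest being $|D|$.
The largest member of $R(B)$ is the Perron--Frobenius eigenvalue $\rho(C)$.
The following conjecture was made in \cite{Wada}.
\medskip

\noindent
{\bf Wada's Conjecture.}
{\em Let $f_1\cdots f_t$ be the factorization of the characteristic
polynomial of $C$ into monic irreducible polynomials over $\Z$, numbered so
that $f_1(\rho(C))=0$. Then $E(B)$ can be partitioned into multisets
$E_1,\ldots,E_t$ such that
\begin{enumerate}
\item[(i)] $|E_i|=\deg f_i$ for all $i$,
\item[(ii)] the product of the members of $E_i$ is $|f_i(0)|$ for all $i$,
\item[(iii)] $|D|\in E_1$.
\end{enumerate}}
\medskip

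Wada verified it for tame blocks and for cyclic blocks with at most five
simple modules. Applied to linear factors, (i) and (ii) say that every
integer eigenvalue is an elementary divisor. Our first result shows that even
this consequence is false. For a prime $r$, let $\PSigL_2(r^2)$ denote the
split extension of $\PSL_2(r^2)$ by its field automorphism of order $2$. By
$n_p$ we denote the $p$-part of an integer $n$.
\medskip

\noindent
{\bf Theorem 1.}
{\em Let $r$ be a prime with $(r^2+1)_5=25$, for instance $r=7$, and let $B$
be the principal $5$-block of
$$G=\PSL_2(r^2)\times\PSigL_2(r^2).$$
\begin{enumerate}
\item[(a)] The Cartan matrix of $B$ has characteristic polynomial
$$(x-5)^2(x-25)^2(x^2-35x+25)(x^2-175x+625)$$
and elementary divisors $1,1,1,25,25,25,25,625$.
\item[(b)] For the principal $5$-block of the direct power $G^n$, each of the
numbers $5^n,5^{n+1},\ldots,5^{2n}$ is an eigenvalue of the Cartan matrix,
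whereas all elementary divisors are powers of $25$.
\end{enumerate}
In particular Wada's Conjecture is false, even without condition {\rm (iii)}.}
\medskip

The second conjecture is older. It goes back to Kiyota, Murai and Wada
\cite{KMW}, and is Conjecture 1 in \cite{KN}.
\medskip

\noindent
{\bf Kiyota--Murai--Wada Conjecture.}
{\em If $\rho(C)=|D|$, then $R(B)=E(B)$.}
\medskip

In \cite{KMW} it is proved for blocks of $p$-solvable groups, for blocks with
normal or cyclic defect groups, and for tame blocks. For principal blocks
with abelian defect groups it was proved by Kunugi and Wada \cite{KuW} if
$p=2$, and by Koshitani and Yoshii \cite{KY} if $p=3$. These two theorems
do not extend to the next prime.
\medskip

\noindent
{\bf Theorem 2.}
{\em Let $q$ be a prime power, let $p\ge 5$ be a prime dividing $q+1$, and
let $B$ be the principal $p$-block of $\SU_3(q)$.
\begin{enumerate}
\item[(a)] $\rho(C)$ is an integer if and only if $(q+1)_p=5$.
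\item[(b)] In this case $\rho(C)=|D|=25$, but
$$R(B)=\Big\{25,\ \frac{5+\sqrt5}{2},\ \frac{5-\sqrt5}{2}\Big\},
\qquad E(B)=\{25,5,1\}.$$
\end{enumerate}
In particular the Kiyota--Murai--Wada Conjecture fails for infinitely many
simple groups.}
\medskip

The decomposition numbers used in the proofs are known. They are taken from
Burkhardt \cite{Burkhardt} for $\PSL_2(q)$, and from Geck \cite{Geck} and
Okuyama and Waki \cite{OWaki} for $\SU_3(q)$. The smallest case
$\SU_3(4)$ of Theorem 2(b) can also be computed from the tables in
\cite{Atlas}. It may therefore have been noticed before, for instance in
B.~Sambale's computations with Cartan matrices. We have no reference for
this, but we claim no priority for that single example.

A further conjecture of \cite{KMW} says that an integer $\rho(C)$ must be
equal to $|D|$. We do not settle it; see 1.3 below.

\section{Remarks on the conjectures}

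We first describe what a counterexample to Wada's Conjecture has to look
like, and how the conjectures are related.
\medskip

\noindent
{\bf 1.1 Valuations of eigenvalues.}
Fix an extension $\nu$ of the $p$-adic valuation to the algebraic numbers.
Suppose that there is a bijection $R(B)\to E(B)$ which preserves $\nu$; for
this kind of comparison see Okuyama and Wada \cite{OWada}. Let $E_i$ be the
image of the roots of $f_i$. The integer $|f_i(0)|$ divides $\det C$, so it is
a power of $p$ and is determined by its valuation. Hence (i) and (ii) hold.

Thus we need a block for which there is no such bijection. The principal
$5$-block of $\PSL_2(49)$ will turn out to have elementary divisors $1,25$ and
eigenvalues $5\alpha,5\alpha^{-1}$, where
$$\alpha=\frac{3+\sqrt5}{2}$$
is a unit. This does not yet contradict the conjecture, because the two
eigenvalues are algebraically conjugate. We shall separate them by means of a
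second block which has the units $\alpha$ and $\alpha^{-1}$ themselves as
eigenvalues.
\medskip

\noindent
{\bf 1.2 Independence of the examples.}
The block in Theorem 1(a) has irrational $\rho(C)$, so it is compatible with
the Kiyota--Murai--Wada Conjecture. The blocks in Theorem 2(b) satisfy Wada's
Conjecture, with $E_1=\{25\}$ and $E_2=\{5,1\}$. So the two conjectures fail
for different reasons.
\medskip

\noindent
{\bf 1.3 Integrality of $\rho(C)$.}
Wada's Conjecture would have implied that $\rho(C)\in\Z$ forces
$\rho(C)=|D|$. Direct products cannot create a counterexample to this weaker
statement. Indeed, let $\rho_1,\rho_2$ be the Perron--Frobenius eigenvalues of
two blocks and suppose that $\rho_1\rho_2\in\Z$. Every Galois automorphism
$\tau$ satisfies $0<\tau(\rho_i)\le\rho_i$ and
$\tau(\rho_1)\tau(\rho_2)=\rho_1\rho_2$. Therefore $\tau$ fixes both $\rho_i$,
and they are integers themselves.
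\medskip

\noindent
{\bf 1.4 Morita equivalences.}
In the situations of \cite{KuW} and \cite{KY}, the equality $\rho(C)=|D|$
implies that $B$ is Morita equivalent to its Brauer correspondent. This is
not so in Theorem 2(b). The Brauer correspondent has a normal defect group,
so its eigenvalues are integers by \cite{KMW}, while Morita equivalent blocks
have the same eigenvalues.

\section{Eigenvalues and direct products}

We need two elementary lemmas.

\begin{Lemma}\label{bounds}
Let $C=(c_{ij})$ be the Cartan matrix of a block. Then
$$c_{ii}\le\rho(C)\le\tr C\qquad\text{for all } i.$$
\end{Lemma}

\noindent
{\it Proof.}
As $C$ is symmetric, $\rho(C)$ is the maximum of $\langle Cv,v\rangle$ over
the real unit vectors $v$. The standard basis vectors give the lower bound.
The upper bound is \cite[Corollary 2.4]{HW}; it holds because all
eigenvalues are positive. \qed

\begin{Lemma}\label{product}
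Let $B_1$, $B_2$ and $B$ be the principal $p$-blocks of $G_1$, $G_2$ and
$G_1\times G_2$. Then, as multisets,
\begin{align*}
R(B)&=\{\lambda_1\lambda_2\mid \lambda_1\in R(B_1),\ \lambda_2\in R(B_2)\},\\
E(B)&=\{e_1e_2\mid e_1\in E(B_1),\ e_2\in E(B_2)\}.
\end{align*}
\end{Lemma}

\noindent
{\it Proof.}
The irreducible ordinary and Brauer characters of $B$ are the outer products
of those of $B_1$ and $B_2$. Hence the Cartan matrix of $B$ is the Kronecker
product $C_1\otimes C_2$ of the two Cartan matrices, which gives $R(B)$.
Choose matrices $U_i,V_i$, invertible over $\Z$, such that $U_iC_iV_i$ is in
Smith normal form. Then $(U_1\otimes U_2)(C_1\otimes C_2)(V_1\otimes V_2)$ is
diagonal with entries $e_1e_2$. These are powers of $p$, so after reordering
each divides the next. \qed

\section{Products of blocks with cyclic defect groups}

This section contains the proof of Theorem 1. Throughout, $p=5$ and $r$ is a
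prime with $(r^2+1)_5=25$. Every prime $r\equiv7\pmod{125}$ qualifies, so
there are infinitely many choices. Note that $r$ is odd and
$r\equiv\pm2\pmod 5$. Put
$$q=r^2,\qquad S=\PSL_2(q),\qquad H=\PSigL_2(q)=S\rtimes\langle\sigma\rangle,$$
where $\sigma$ raises matrix entries to the $r$-th power. A Sylow
$5$-subgroup $P$ of $S$ is cyclic of order $25$. The restriction of a
character $\chi$ to the $5$-regular elements is denoted by $\chi^\circ$.

We recall the principal block $b$ of $S$ from \cite{Burkhardt}. Its ordinary
irreducible characters are the trivial character, the Steinberg character
$\mathrm{St}$ of degree $q$, and twelve characters $\chi_\theta$ of degree
$q-1$. The latter are indexed by the pairs $\{\theta,\theta^{-1}\}$ of
nontrivial linear characters of $P$, and
\begin{equation}\label{values}
\chi_\theta(u)=-\theta(u)-\theta(u)^{-1}\qquad\text{for } 1\ne u\in P.
\end{equation}
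There are two irreducible Brauer characters, $1$ and $\psi$, and
$$\mathrm{St}^\circ=1+\psi,\qquad \chi_\theta^\circ=\psi .$$

\begin{Proposition}\label{small}
We have $R(b)=\{5\alpha,5\alpha^{-1}\}$ and $E(b)=\{1,25\}$.
\end{Proposition}

\noindent
{\it Proof.}
The Cartan matrix of $b$ is
$$A=\begin{pmatrix}2&1\\1&13\end{pmatrix},$$
with characteristic polynomial $x^2-15x+25$. Since $\alpha+\alpha^{-1}=3$, its
roots are $5\alpha^{\pm1}$. The entries of $A$ are coprime and $\det A=25$,
which gives $E(b)$. \qed

\begin{Proposition}\label{large}
Let $\tilde b$ be the principal $5$-block of $H$. Then
$$R(\tilde b)=\{5\alpha,5\alpha^{-1},\alpha,\alpha^{-1}\},\qquad
E(\tilde b)=\{1,1,1,25\}.$$
\end{Proposition}

\noindent
{\it Proof.}
A generator $u$ of $P$ is the image of a matrix in $\SL_2(q)$ with eigenvalues
$\zeta^{\pm1}$, where $\zeta$ has order $25$. Applying $\sigma$ gives a matrix
with eigenvalues $\zeta^{\pm r}$. Semisimple elements of $\SL_2(q)$ with the
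same eigenvalues are conjugate, so $\sigma(u)$ is conjugate to $u^r$ in $S$.
As $\sigma$ permutes the characters of $b$, (\ref{values}) yields
$\chi_\theta\circ\sigma=\chi_{\theta^r}$. Now $5\nmid r\pm1$, so
$\theta^r\ne\theta^{\pm1}$ for every $\theta\ne1$. Thus $\sigma$ has six orbits
of length two on the $\chi_\theta$. By induction to $H$ they give six
irreducible characters $\xi_1,\ldots,\xi_6$.

The characters $1$, $\mathrm{St}$ and $\psi$ are $\sigma$-invariant, as their
degrees show. Since $|H:S|=2$ is prime to $5$, each of them has exactly two
extensions to $H$. These differ by the nontrivial linear character
$\varepsilon$ of $H/S$. The reduction of an extension of $\mathrm{St}$ is the
sum of an extension of $1$ and an extension of $\psi$. So we can choose
extensions $\chi$ of $\mathrm{St}$ and $\tilde\psi$ of $\psi$ with
$\chi^\circ=1+\tilde\psi$. The decomposition numbers of the characters of $H$
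lying over $b$ are then as follows.
$$
\begin{array}{c|cccc}
 &1&\tilde\psi&\varepsilon\tilde\psi&\varepsilon\\ \hline
1&1&0&0&0\\
\chi&1&1&0&0\\
\xi_1,\ldots,\xi_6&0&1&1&0\\
\varepsilon\chi&0&0&1&1\\
\varepsilon&0&0&0&1
\end{array}
$$
The characters lying over $b$ form a union of blocks, and the table shows that
they are all linked to the trivial character. Hence they make up $\tilde b$,
whose Cartan matrix is
$$M=\begin{pmatrix}2&1&0&0\\1&7&6&0\\0&6&7&1\\0&0&1&2\end{pmatrix}.$$
On the vectors $(x,y,y,x)^T$ this matrix acts as $A$, and on the vectors
$(x,y,-y,-x)^T$ it acts as
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The latter has
characteristic polynomial $x^2-3x+1$, with roots $\alpha^{\pm1}$. This gives
$R(\tilde b)$, and also $\det M=25$. Deleting the last row and the first column
of $M$ leaves a minor equal to $6$, which is prime to $5$. Therefore the first
three elementary divisors are $1$. \qed
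\medskip

\noindent
{\it Proof of Theorem 1.}
We apply Lemma \ref{product} to $G=S\times H$. By Propositions \ref{small} and
\ref{large},
\begin{align*}
R(B)&=\{5,\ 5,\ 25,\ 25,\ 5\alpha^{2},\ 5\alpha^{-2},\
25\alpha^{2},\ 25\alpha^{-2}\},\\
E(B)&=\{1,\ 1,\ 1,\ 25,\ 25,\ 25,\ 25,\ 625\}.
\end{align*}
Since $\alpha^2+\alpha^{-2}=7$, this is (a). Repeated use of Lemma
\ref{product} shows that the principal block of $G^n$ has the eigenvalues
$5^{n-j}25^j$ for $0\le j\le n$, and that its elementary divisors are powers of
$25$. This is (b).

Finally, conditions (i) and (ii) of Wada's Conjecture would assign the part
$\{5\}$ to a factor $x-5$. This is impossible, because $5\notin E(B)$. \qed

\section{Cartan matrices of unitary groups}

We now prove Theorem 2. Let $p\ge5$ divide $q+1$, put $m=(q+1)_p$, and let $B$
be the principal $p$-block of $\SU_3(q)$. We have
$$|\SU_3(q)|=q^3(q-1)(q+1)^2(q^2-q+1)$$
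and $q^2-q+1\equiv3\pmod p$, so $|D|=m^2$. The group $D$ lies in a torus of
order $(q+1)^2$ and is therefore abelian.

The block $B$ has three irreducible Brauer characters
$\varphi_1,\varphi_2,\varphi_3$, of degrees $1$, $q^2-q$ and $(q-1)(q^2-q+1)$.
Its decomposition matrix is given below. Geck \cite{Geck} determined it up to
one parameter, the multiplicity of $\varphi_2$ in the Steinberg character.
Okuyama and Waki \cite{OWaki} proved that this multiplicity is $2$.
$$
\begin{array}{c|c|ccc}
\text{degree}&\text{number of characters}&\varphi_1&\varphi_2&\varphi_3\\ \hline
1&1&1&0&0\\
q^2-q&1&0&1&0\\
q^3&1&1&2&1\\
q^2-q+1&m-1&1&1&0\\
q(q^2-q+1)&m-1&1&1&1\\
(q-1)(q^2-q+1)&(m-1)(m-2)/6&0&0&1
\end{array}
$$
Consequently
\begin{equation}\label{cartan}
C=\begin{pmatrix}2m&2m&m\\2m&2m+3&m+1\\ m&m+1&\frac16(m+1)(m+2)\end{pmatrix}.
\end{equation}

\begin{Lemma}\label{poly}
The characteristic polynomial of $C$ is
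$$f(x)=x^3-\frac{m^2+27m+20}{6}\,x^2+\frac{4m^3+3m^2+41m}{6}\,x-m^3 .$$
\end{Lemma}

\noindent
{\it Proof.}
The trace is read off from (\ref{cartan}). The principal $2\times2$ minors are
$6m$, $(m^3+2m)/3$ and $m(m+1)(2m+1)/6$, and their sum is the coefficient of
$x$. Subtracting the first row from the second, and half of it from the third,
produces the rows $(0,3,1)$ and $(0,1,(m^2+2)/6)$. Hence
$\det C=2m\cdot m^2/2=m^3$. \qed
\medskip

\noindent
{\it Proof of Theorem 2.}
Suppose that $\rho(C)$ is an integer. It divides $f(0)=-m^3$, so it is a power
of $p$. As $m\ge5$, Lemma \ref{bounds} gives
$$\frac{m^2}{6}<c_{33}\le\rho(C)\le\tr C<2m^2 .$$
Thus either $\rho(C)=m^2$, or $p=5$ and $\rho(C)=m^2/5$. By Lemma \ref{poly},
\begin{align}
6f(m^2)&=m^3(m-1)(m-5)(5m+7),\label{first}\\
750f(m^2/5)&=m^3(m^3-35m^2-25m+275).\label{second}
\end{align}
If $p=5$, the last factor in (\ref{second}) is congruent to $25$ modulo $125$,
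so it does not vanish. Therefore $\rho(C)=m^2$, and (\ref{first}) forces $m=5$.

Conversely, let $m=5$. Then $|D|=25$ and
$$C=\begin{pmatrix}10&10&5\\10&13&6\\5&6&7\end{pmatrix},\qquad
f(x)=(x-25)(x^2-5x+5).$$
This gives $R(B)$ and $\rho(C)=25$; a corresponding eigenvector is
$(6,7,4)^T$. The entries of $C$ are coprime, the largest elementary divisor is
$|D|=25$, and $\det C=125$. Hence $E(B)=\{25,5,1\}$, and (a) and (b) are
proved.

By Dirichlet's theorem there are infinitely many primes $q\equiv4\pmod{75}$.
For these $(q+1)_5=5$ and $3\nmid q+1$, so $\SU_3(q)$ is a simple group to
which (b) applies. \qed

\end{document}
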